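# The asymptotic number of balanced independent sets in the Hamming cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** An independent set in the Hamming cube $Q_d$ is *balanced* if it has equally many even and odd vertices. Park proved that the logarithm of the number of such sets is $(1-\Theta(d^{-1/2}))2^{d-1}$. We determine the number itself up to a factor $1+O(d^{-1/2})$, and we describe a typical balanced independent set. The main new tool is a form of Harper's vertex-isoperimetric inequality for sets that span few edges.

## 1. Introduction

Let $N=2^d$, let $\mathcal E$ and $\mathcal O$ be the even and odd vertices of $Q_d$, and let $\operatorname{bis}(Q_d)$ be the number of balanced independent sets. We write $\log$ for $\log_2$.

### Previous results

Korshunov and Sapozhenko [KS] proved that $Q_d$ has $(2\sqrt{\mathrm e}+o(1))2^{N/2}$ independent sets. Refinements appear in [JP, JPP, JMP]. These results concern sets that lie almost entirely in one parity class.

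Barber [Ba] determined the maximum size of a balanced independent set. Answering a question of Helmuth, Jenssen and Perkins at the level of the logarithm, Park [Pa] proved
$$\log \operatorname{bis}(Q_d)=\bigl(1-\Theta(1/\sqrt d)\bigr)N/2 .$$
To my knowledge this is the best previous estimate, and the constant in the $\Theta$ was not known. Hadas and Peled [HP] recently bounded the weight of balanced configurations in the hard-core model for fugacities down to $C\log d/d$. At fugacity $1$, their general theorem saves $\Omega(N/d)$ in the exponent, which is less than Park's saving.

### New results

Throughout, write
$$d=2m+r\quad (r\in\{1,2\}),\qquad b=\binom{2m}{m},\qquad a=\frac N4-\frac{rb}2 .$$
Thus $b=\Theta(N/\sqrt d)$, and $2a$ is Barber's maximum. For odd $d$ put
$$\kappa_d=2^{d-1},\qquad \Lambda_d=\frac{2m+1}{m+1}\cdot\frac{b}{2^{m-1}}+(2m^2-m)\frac b{4^m}+\frac12 ,$$
and for even $d$ put
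$$\kappa_d=\binom d2 2^{d-2},\qquad \Lambda_d=\frac{3m+2}{m+1}\cdot\frac{b}{2^{m-1}}+\frac{5m^2+3m}2\cdot\frac b{4^m}+\frac12 .$$

**Theorem 1.** *As $d\to\infty$,*
$$\operatorname{bis}(Q_d)=\bigl(1+O(d^{-1/2})\bigr)\,\kappa_d\binom{2a}{a}\,\mathrm e^{\Lambda_d}.$$
*Moreover, for all but a $2^{-\Omega(d)}$ fraction of balanced independent sets $I$, there is a unique maximum balanced independent set $M$ with $\bigl||I\setminus M|-\Lambda_d\bigr|\le 2^{0.4d}$.*

In particular,
$$\log\operatorname{bis}(Q_d)=\frac N2-rb+\Theta\Bigl(\sqrt{N/d}\Bigr)=\Bigl(1-\frac{\sqrt{2/\pi}+o(1)}{\sqrt d}\Bigr)\frac N2 .$$

For a set $X$ of vertices, let $x(X)=|X\cap\mathcal E|-|X\cap \mathcal O|$ be its *imbalance*. Let $e(X)$ and $\nu(X)$ be the number of edges and the matching number of $Q_d[X]$. Let $\alpha(x)$ be the largest size of an independent set of imbalance $x$. Harper's theorem determines $\alpha$, and our main tool extends the resulting bound to arbitrary sets.

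**Theorem 2.** *There is an absolute constant $K$ such that for all integers $d\ge2$, $\ell\ge1$ and all $X\subseteq V(Q_d)$,*
$$|X|\le \alpha(x(X))+\frac{\nu(X)}{20}+K\frac{\ell\log d}{d}\,e(X)+Kd\,2^{d-\ell}.$$

### Method and credit

Section 2 proves Theorem 2 by induction on half-cubes, as in standard proofs of Harper's theorem. Section 3 studies the maximum balanced independent sets, using the stability theorems of Keevash and Long [KL].

Section 4 shows that almost every balanced independent set is nearly contained in a maximum one. It combines Theorem 2 with the Kleitman–Winston algorithm [KW] and a spectral step related to subspace enumeration [ABS, BHSV].

Section 5 proves a container lemma relative to a maximum set. It follows the scheme of Sapozhenko [Sa, Ga], and it plays two counting bounds against each other in the spirit of [KaP, Pa]. Section 6 concludes with a cluster expansion, following Jenssen and Perkins [JP].

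### Conventions

Asymptotic notation refers to $d\to\infty$ and is uniform in all other parameters. From Section 3 on, $d$ is large. We write $\Gamma(X)$ for the set of vertices with a neighbour in $X$, and $\deg(v,X)$ for the number of neighbours of $v$ in $X$. We use three standard facts.

**(F1)** By Hoeffding's inequality, $\sum_{|j-k/2|>\sqrt{k\ell}}\binom kj\le 2^{k-\ell}$ for $\ell\ge1$.

**(F2)** Let $\nu=\nu(X)$. Then $Q_d[X]$ has at most $3^\nu2^{|X|-2\nu}\le 2^{|X|-0.4\nu}$ independent sets. By König's theorem it has a vertex cover of size $\nu$. A maximal independent set is determined by its trace on this cover, so $Q_d[X]$ has at most $2^\nu$ maximal independent sets. Also $e(X)\le\psi\nu$ if $Q_d[X]$ has maximum degree at most $\psi$.

**(F3)** In a graph of maximum degree $\Delta$, at most $(\mathrm e\Delta)^s$ connected $s$-sets contain a given vertex.

## 2. A robust form of Harper's inequality

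For $X\subseteq V(Q_k)$ put $t(X)=2^{k-1}-|X|$. For integers $|x|\le2^{k-1}$ define
$$h_k(x)=\min\{t(I): I\text{ independent in }Q_k,\ x(I)=x\}.$$
This function is even and nonnegative, and $\alpha=N/2-h_d$.

Deleting the last coordinate identifies each parity class of $Q_k$ with $2^{[k-1]}$. An even and an odd vertex are adjacent exactly when their images are at distance at most $1$.

In the *simplicial order*, $u<v$ if $|u|<|v|$, or if $|u|=|v|$ and $\min(u\triangle v)\in u$. Harper's theorem [Ha] says that initial segments have the smallest closed neighbourhoods among sets of their size. These neighbourhoods are again initial segments. Hence an independent set stays independent if we replace its even part by an initial segment, and its odd part by a final segment, of the same sizes.

Let $\gamma(s)$ be the minimum of $|\Gamma(A)|$ over sets $A$ of $s$ even vertices, and put $y=x+2^{k-1}$. An independent set of imbalance $x$ with $s$ even vertices exists if and only if $s\ge x$ and $s+\gamma(s)\le y$. Since $s=\max(x,0)$ qualifies,
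$$h_k(x)=y-2\max\{s:s+\gamma(s)\le y\}.\tag{1}$$
As $s+\gamma(s)$ is strictly increasing, $h_k$ is $1$-Lipschitz, and it equals $\gamma(s)-s$ when $y=s+\gamma(s)$.

For $0\le j\le k$, *segment $j$* is the interval of $x$ on which $\binom k{\le j-1}\le y\le\binom k{\le j}$. It has length $\binom kj$. By (1), the values of $h_k$ at its ends are $\binom{k-1}{j-1}$ and $\binom{k-1}j$. Let $\bar h_k$ be the linear interpolation of these values. It has slope $1-2j/k$ on segment $j$. Put $\rho_k=h_k-\bar h_k$.

**Lemma 3.** *On segment $j$ we have $h_k\le\binom kj$. For integers $1\le\ell\le k/10$,*
$$|\rho_k(x)-\rho_k(x')|\le\frac{3\ell}k|x-x'|+4\cdot2^{k-\ell},\tag{2}$$
$$|h_k(x)-h_k(x')|\le5\sqrt{\ell/k}\,|x-x'|+5\cdot2^{k-\ell}.\tag{3}$$

*Proof.* The first claim holds because $h_k$ is $1$-Lipschitz, and both the length of segment $j$ and the sum of its two end values equal $\binom kj$.

For (2), order the subsets of $[\ell]$ by $P\prec P'$ if $\min(P\triangle P')\in P$. For an initial segment $\mathcal P$ of this order, let
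$$A_j(\mathcal P)=\{u\subseteq[k-1]: |u|<j,\text{ or }|u|=j\text{ and }u\cap[\ell]\in\mathcal P\}.$$
This is a simplicial initial segment. For $j>\ell$, the closed neighbourhood of $A_{j-1}(\mathcal P)$ is $A_j(\mathcal P)$, because $\mathcal P$ is closed under supersets and every $j$-set has an element outside $[\ell]$.

For each $j>\ell$ and each $\mathcal P$, mark the point $y=|A_{j-1}(\mathcal P)|+|A_j(\mathcal P)|$. There $h_k=|A_j(\mathcal P)|-|A_{j-1}(\mathcal P)|$. As $\mathcal P$ grows, these points run from one end of segment $j$ to the other. Adding a set of size $p$ to $\mathcal P$ increases $y$ by $\binom{k-\ell}{j-p}\le2^{k-\ell}$ and changes $h_k$ by
$$\binom{k-\ell}{j-p}\Bigl(1-\frac{2(j-p)}{k-\ell}\Bigr).$$
The last factor differs from $1-2j/k$ by at most $2\ell/(k-\ell)\le3\ell/k$.

Also mark $y=0$. The gap to the next marked point has length $\binom k{\le\ell}\le2^{k/2}\le 2^{k-\ell}$, and $\rho_k$ vanishes at both its ends. Thus $\rho_k$ is $(3\ell/k)$-Lipschitz on the marked points, and consecutive marked points are at most $2^{k-\ell}$ apart. Since $\rho_k$ is $2$-Lipschitz everywhere, (2) follows.

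By (F1), the slope of $\bar h_k$ has absolute value at most $2\sqrt{\ell/k}$ outside a set of length $2^{k-\ell}$. Together with (2), this gives (3). ∎

**Lemma 4.** *For $k\ge 2$,* $\;h_k(x_0+x_1)\le\max\{h_{k-1}(x_0)+h_{k-1}(x_1),\,|x_0-x_1|\}$.

*Proof.* Let $t_i=h_{k-1}(x_i)$. Take independent sets attaining $t_i$ whose even parts $A_i$ are initial segments, and whose odd parts $B_i$ are final segments, of $2^{[k-2]}$. Then
$$|A_i|=(2^{k-2}-t_i+x_i)/2,\qquad |B_i|=(2^{k-2}-t_i-x_i)/2 .$$
Let $X\subseteq V(Q_k)$ have even part $\bigcup_iA_i\times\{i\}$ and odd part $\bigcup_iB_i\times\{i\}$. Then $x(X)=x_0+x_1$ and $t(X)=t_0+t_1$. The edges inside $X$ form a matching of size
$$|A_0\cap B_1|+|A_1\cap B_0|=\tfrac12\max\{0,\,|x_0-x_1|-t_0-t_1\}.$$
Deleting both ends of each of these edges gives the required independent set. ∎

The next lemma shows that slightly violating the constraint on $|x_0-x_1|$ costs very little.

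**Lemma 5.** *There is an absolute constant $K_0\ge 11$ with the following property. Let $\ell\ge 1$ be an integer, and suppose that*
$$k\ge K_0\ell,\qquad h_{k-1}(x_0)+h_{k-1}(x_1)\le T,\qquad 0\le q\le20T,\qquad |x_0-x_1|\le T+2q .$$
*Then $h_k(x_0+x_1)\le T+K_0(\ell q/k+2^{k-\ell})$.*

*Proof.* Write $n=k-1$ and $h=h_n$. By Lemma 4 and symmetry we may assume $x_0-x_1>T$. Put
$$s=\lfloor(x_0-x_1-T)/2\rfloor\le q,\qquad x_0'=x_0-s,\qquad x_1'=x_1+s .$$
Then $0\le x_0'-x_1'\le T+2$. By Lemma 4 it suffices to bound $h(x_0')+h(x_1')$.

Let $H=\max\{h(x_0'),h(x_1')\}$, and suppose the maximum is attained at a point of segment $j$, so that $H\le\binom nj$. If $H\le\max\{T/2,2^{n-\ell}\}$, we are done. Otherwise
$$x_0-x_1\le41T\le82\binom nj,$$
and $|j-n/2|\le\sqrt{n\ell}$ by (F1). If $K_0$ is large enough, the latter gives $\binom ni\ge\frac12\binom nj$ whenever $|i-j|\le164$. So $[x_1,x_0]$ lies within segments $j-164,\dots,j+164$, where the slope of $\bar h_n$ varies by at most $656/n$. Using (2) twice,
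$$h(x_0')+h(x_1')\le h(x_0)+h(x_1)+\frac{(656+6\ell)s}{n}+8\cdot2^{n-\ell}.$$
This proves the lemma. ∎

*Proof of Theorem 2.* Let $e_i(X)$ count the edges of $Q_k[X]$ in direction $i$. We prove by induction on $k$ that
$$h_k(x(X))\le t(X)+\frac{\nu(X)}{20}+2K_0\ell\sum_{i\le k}\frac{e_i(X)}i+K_0k2^{k-\ell}.\tag{4}$$
If $k<K_0\ell$, delete the vertices of a maximum matching. This shows that $h_k(x(X))\le t(X)+2e(X)$, which implies (4).

Now let $k\ge K_0\ell$. Split $X$ into $X_0$ and $X_1$ according to coordinate $k$. Put $x_i=x(X_i)$, $q=e_k(X)$ and
$$T=t(X)+\frac{\nu(X)}{20}+2K_0\ell\sum_{i<k}\frac{e_i(X)}i+\frac qk+K_0(k-1)2^{k-\ell}.$$
We check the hypotheses of Lemma 5.

* Since $\nu(X_0)+\nu(X_1)\le\nu(X)$ and $h_{k-1}$ is even, induction gives $h_{k-1}(x_0)+h_{k-1}(x_1)\le T$.
* Counting the edges that meet $X$ gives $k|X|-e(X)\le k2^{k-1}$, that is, $t(X)+e(X)/k\ge0$. Hence $T\ge\nu(X)/20\ge q/20$.
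* The edges in direction $k$ match the even vertices of one half to the odd vertices of the other. So
$$q\ge|X_0\cap\mathcal E|+|X_1\cap\mathcal O|-2^{k-2}=(x_0-x_1-t(X))/2 .$$
With the symmetric inequality, this gives $|x_0-x_1|\le T+2q$.

Lemma 5 now gives (4). Finally, take $k=d$ and average (4) over all permutations of the coordinates. The sum becomes $(e(X)/d)\sum_{i\le d}1/i$, and the theorem follows. ∎

By (F2), Theorem 2 has the following consequence. If $Q_d[X]$ has maximum degree at most $\psi$, and $\psi\ell\log d=o(d)$, then for large $d$
$$|X|\le\alpha(x(X))+\nu(X)/15+O(dN2^{-\ell}).\tag{5}$$

## 3. Ground states

Write the vertices of $Q_d$ as $(p,z)\in\{0,1\}^{2m}\times\{0,1\}^r$, and call $|p|$ the *level*. Let
$$M_0=\{(p,z)\in\mathcal E:|p|<m\}\cup\{(p,z)\in\mathcal O:|p|>m\}.$$
This is a balanced independent set of size $2a$. Every vertex outside it has at least $m$ neighbours in it. The automorphism $\iota$ that complements $p$ and flips the last coordinate preserves $M_0$ and swaps $\mathcal E$ with $\mathcal O$.

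A *ground state* is an image of $M_0$ under an automorphism of $Q_d$. Because of $\iota$, parity-preserving automorphisms suffice.

**Lemma 6.** *There are $\kappa_d$ ground states, and any two distinct ones satisfy $|M\triangle M'|\ge b$.*

*Proof.* If $r=2$, a ground state is specified by two ignored coordinates and a centre in the remaining $Q_{2m}$. If $r=1$, it is determined by its even part. This consists of the even vertices within distance $m-1$ of some $c$ with $|c|\equiv m-1\pmod 2$. So in both cases there are at most $\kappa_d$ ground states.

Put $\xi_i(M)=\sum_{v\in M}(-1)^{|v|+v_i}$. For $i\le2m$,
$$\xi_i(M_0)=r\Bigl[\binom{2m-1}{m-1}+\binom{2m-1}m\Bigr]=rb .$$
The remaining entries of $\xi(M_0)$ are $0,0$ if $r=2$, and $(-1)^{m+1}b$ if $r=1$. Parity-preserving automorphisms act on $\xi$ by permutations and even numbers of sign changes, so the orbit of $\xi(M_0)$ has exactly $\kappa_d$ elements.

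Hence there are exactly $\kappa_d$ ground states, and they have distinct vectors $\xi$. Finally, $|M\triangle M'|\ge\|\xi(M)-\xi(M')\|_\infty\ge b$. ∎

**Lemma 7.**

(a) *Let $D$ be disjoint from $M_0$ and lie in one parity class, with $1\le |D|=s\le b$. Then*
$$|\Gamma(D)\cap M_0|\ge s\bigl(b/(\mathrm es)\bigr)^{1/m}.$$
*If $s\le d^2$, then also $|\Gamma(D)\cap M_0|\ge sm/4$.*

(b) *If $|x|\le b/\mathrm e$, then $\alpha(x)\le2a=\alpha(0)$.*

(c) *For all $x$, $\alpha(x)\le2a+x^2/(8N)$.*

*Proof.* Let $B$ consist of the last $2m$ elements of $[d-1]$. The simplicial initial segment of size $a$ is $\{u:|u\cap B|\le m-1\}$, so $\gamma(a)=N/2-a$. The next $s\le b$ sets are $m$-subsets of $B$. Their new neighbours form their upper shadow inside $B$.

Lovász's form of the Kruskal–Katona theorem [Lo] says that $s=\binom\zeta m$ sets of size $m$, with $\zeta\ge m$ real, have lower shadow of size at least $\binom\zeta{m-1}$. Applying it to complements in $B$ gives
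$$\gamma(a+s)-\gamma(a)\ge\frac{sm}{\zeta-m+1}\ge s\Bigl(\frac b{\mathrm es}\Bigr)^{1/m}.\tag{6}$$
For the second inequality we used
$$\frac sb=\prod_{i=1}^m\frac{\zeta-m+i}{m+i}\ge\Bigl(\frac{\zeta-m+1}{m+1}\Bigr)^m .$$
If $s\le d^2$, then $\zeta\le m+3$, and the middle term of (6) is at least $sm/4$.

(a) By symmetry assume $D\subseteq\mathcal E$. The set $(M_0\cap\mathcal E)\cup D$ has size $a+s$ and has $\gamma(a)+|\Gamma(D)\cap M_0|$ neighbours. Now apply (6).

(b) Suppose $I$ is independent, $0\le x(I)\le b/\mathrm e$ and $|I|>2a$. Then $|I\cap\mathcal E|=a+s$ with $s\ge1$. Hence $|I\cap\mathcal O|\le N/2-\gamma(a+s)\le a$, and so $s\le b/\mathrm e$. Now (6) gives $|I\cap\mathcal O|\le a-s$, a contradiction.

(c) For $|x|>N/4$, use $\alpha(x)\le N/2=2a+o(N)$. By (b) it remains to treat $b/\mathrm e<|x|\le N/4$. Here $|x|/N=\Omega(d^{-1/2})$.

The segments meeting $[-N/4,N/4]$ have index $d/2+O(\sqrt d)$, and hence length $\Omega(N/\sqrt d)$. So between $0$ and $x$ the slope of $\bar h_d$ is $O\bigl((1+|x|\sqrt d/N)/d\bigr)=o(|x|/N)$. By (2) with $\ell=\lceil2\log d\rceil$, we also have $|\rho_d(x)-\rho_d(0)|=o(x^2/N)$. Thus $\alpha(x)=2a+o(x^2/N)$. ∎

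We use the following results of Keevash and Long [KL, Theorems 1.1 and 1.3]. Here $\mathcal A\subseteq2^{[n]}$ has vertex boundary $\partial\mathcal A$, and $0<\delta<1$.

**(KL1)** If $|\mathcal A|=\binom n{\ge k}$ and $|\partial\mathcal A|\le(1+10^{-3}\delta/n)\binom n{k-1}$, then $|\mathcal A\triangle\mathcal G|\le\delta\binom{n-1}{k-1}$ for some Hamming ball $\mathcal G$.

**(KL2)** Let $2\le k\le s\le n$. If $|\mathcal A|=\binom n{\ge k+1}+\binom sk$ and
$$|\partial\mathcal A|\le\binom nk-\binom sk+\Bigl(1+10^{-10}\delta\,\frac{k(s-k)}{s^3}\Bigr)\binom s{k-1},$$
then $|\mathcal A\triangle\mathcal G|\le\delta\binom{s-3}{k-2}$ for some generalised Hamming ball $\mathcal G$.

Up to automorphism, a *generalised Hamming ball* with parameters $k'\le s'\le n$ is one of
$$\binom{[n]}{\ge k'+1}\cup\binom{[s']}{k'},\qquad \binom{[n]}{\ge k'+1}\cup\binom{[s'-1]}{k'}\cup\binom{[s'-1]}{k'-1}.$$

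**Lemma 8.** *Let $0<\eta\le N/d^4$. If $J$ is independent, $|x(J)|\le\eta$ and $|J|\ge2a-\eta$, then $|J\setminus M|=O(d^3\eta)$ for some ground state $M$.*

*Proof.* By Lemma 7(b), both parts of $J$ have size within $\eta$ of $a$. So by changing at most $\eta$ vertices of $J\cap\mathcal E$ we obtain a set $\mathcal A$ of size $a$ with at most $N/2-a+(d+1)\eta$ neighbours. Viewed in $Q_{d-1}$, it has $|\partial\mathcal A|\le rb+(d+1)\eta$.

Take $n=d-1$, $k=m+1$ and $\delta=Cd^2\eta/b=o(1)$, where $C$ is a large constant. Apply (KL1) if $r=1$, and (KL2) with $s=2m$ if $r=2$. We obtain $\mathcal G$ with $|\mathcal A\triangle\mathcal G|=O(d^2\eta)=o(b)$. We claim that $\mathcal G$, as a set of even vertices, is $M\cap\mathcal E$ for a ground state $M$.

If $r=1$, the size of $\mathcal G$ forces its radius to be $m-1$, which proves the claim.

If $r=2$, its size forces $(k',s')=(m+1,2m)$. Then $\mathcal G$ is a union of two balls of radius $m-1$ whose centres are at distance $1$ or $2$. Extend both centres to vertices of $Q_d$ with the parity of $m-1$. Then $\mathcal G$ consists of the even vertices within distance $m-1$ of one of them.

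The extended centres are at distance $2$, so after permuting coordinates they are $(c,z)$ and $(c,\bar z)$. The distance from an even vertex $(p,z')$ to the nearer centre is $|p\triangle c|$ or $|p\triangle c|+1$, and it has the parity of $m-1$. So it is at most $m-1$ exactly when $|p\triangle c|\le m-1$. This proves the claim.

Thus $|(J\triangle M)\cap\mathcal E|=O(d^2\eta)$. Every odd vertex of $J\setminus M$ has a neighbour in $(M\setminus J)\cap\mathcal E$, and the lemma follows. ∎

Letting $\eta\to0$ shows that the ground states are exactly the maximum balanced independent sets.

## 4. Almost all balanced independent sets are near a ground state

Fix
$$\ell_0=\lfloor d^{0.3}\rfloor,\qquad\psi=d^{2/3},\qquad\omega=dN2^{-\ell_0},\qquad s_0=N2^{-\ell_0/3}.$$
Note that $\psi\ell_0\log d=o(d)$. In this section Theorem 2, (3) and (5) are used with $\ell=\ell_0$.

**Proposition 9.** *All but at most $2^{2a-\omega}$ balanced independent sets $I$ satisfy $|I\setminus M|\le s_0$ for some ground state $M$.*

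For integers $x$ and $0\le\tau\le N/2$, let $\mathcal J(x,\tau)$ be the family of maximal independent sets $J$ with $x(J)=x$ and $|J|=\alpha(x)-\tau$. Put $\sigma=\tau+\omega$ and
$$R(J)=\{v\notin J:\deg(v,J)<\psi\}.$$

**Lemma 10.** *Every $J\in\mathcal J(x,\tau)$ has $|R(J)|=O(\sigma)$.*

*Proof.* Let $R'$ be the larger parity class of $R(J)$, and let $X=J\cup R'$. Then $\nu(X)\le|R'|$, $e(X)\le\psi|R'|$ and $|x(X)-x|=|R'|$. Theorem 2 and (3) give
$$|J|+|R'|\le\alpha(x)+(1/20+o(1))|R'|+O(\omega).$$
Hence $|R'|=O(\tau+\omega)$. ∎

**Lemma 11.** *There is a family $\mathcal X$ of at most $2^{o(\sigma)}$ vertex sets, each inducing a graph of maximum degree less than $\psi$, such that every $J\in\mathcal J(x,\tau)$ satisfies $J\subseteq X\subseteq J\cup R(J)$ for some $X\in\mathcal X$.*

*Proof.* **Step 1: spectral classes.** The adjacency matrix $\mathsf A$ of $Q_d$ has the orthogonal eigenbasis $\chi_S(v)=(-1)^{|S\cap v|}$, with eigenvalues $d-2|S|$. By Hoeffding's inequality, at most $N\exp(-d^{1/3}/8)$ eigenvalues are below $-\psi/2$.

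Classify the sets $J$ by the integers $\sum_{v\in J}\chi_S(v)$, for those $S$ whose eigenvalue is below $-\psi/2$. The logarithm of the number of classes is at most $(d+2)N\exp(-d^{1/3}/8)=o(\omega)$.

Let $J$ and $J'$ be in the same class. Then $f=\mathbf 1_J-\mathbf 1_{J'}$ is orthogonal to all these $\chi_S$. Since $J$ and $J'$ are independent,
$$\frac\psi2|J\triangle J'|\ge-\langle f,\mathsf Af\rangle=\sum_{v\in J\setminus J'}\deg(v,J')+\sum_{v\in J'\setminus J}\deg(v,J).$$
The right side is at least $\psi\bigl(|J\triangle J'|-|R(J)|-|R(J')|\bigr)$. By Lemma 10, $|J\triangle J'|=O(\sigma)$.

Fix a representative of each class, and let $J^*$ represent the class of $J$.

**Step 2: a first container.** Start with $F=\emptyset$. While some $u\in J$ has at least $\psi/2$ neighbours in $J^*\setminus F$, record $u$ and add these neighbours to $F$. Since $F\subseteq J^*\setminus J$, we record $O(\sigma/\psi)$ vertices. At the end,
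$$U=\{v:\deg(v,J^*\setminus F)<\psi/2\}\supseteq J .$$
A vertex of $U$ either lies in $J^*\cup R(J^*)$ or has more than $\psi/2$ neighbours in $F$. Therefore $|U\setminus J|=O(\sigma d/\psi)$.

**Step 3: reducing degrees.** While some $u\in J$ has at least $\psi$ neighbours in $U$, record $u$ and delete these neighbours from $U$. Only vertices outside $J$ are deleted, so we record $O(\sigma d/\psi^2)$ vertices. At the end, put $X=\{v\in U:\deg(v,U)<\psi\}$. Then $J\subseteq X\subseteq J\cup R(J)$, and $Q_d[X]$ has maximum degree less than $\psi$.

The set $X$ is determined by the class of $J$ and the two recorded sets. Each recorded set has size at most $s=C\sigma d^{-1/3}$ for a constant $C$, and $N2^{-\ell_0}\le s\le N$. The logarithm of the number of choices for the two sets is at most
$$2s\log(\mathrm eN/s)=O(\sigma d^{-1/3}\ell_0)=o(\sigma).\qquad∎$$

*Proof of Proposition 9.* Assign to each $J\in\mathcal J(x,\tau)$ a set $X$ as in Lemma 11. Fix a set $X$ that is used, and put $\nu=\nu(X)$. Let $Z_X$ be the number of balanced sets contained in some $J$ assigned to $X$. We bound $Z_X$ in two ways.

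First, $|x(X)-x|=O(\sigma)$ by Lemma 10. So (F2), (5) and (3) give
$$\log Z_X\le|X|-0.4\nu\le\alpha(x)-\nu/3+o(\tau)+O(\omega).\tag{7}$$

Second, at most $2^\nu$ sets $J$ are assigned to $X$, by (F2). By Hoeffding's inequality, each has at most $2^{|J|}\exp(-x^2/(2|J|))$ balanced subsets. Since $|J|\le N/2$,
$$\log Z_X\le\alpha(x)+\nu-\tau-x^2/N.\tag{8}$$

Add $3/4$ of (7) to $1/4$ of (8), so that $\nu$ cancels. Now sum over $X$ and apply Lemma 7(c). The number of balanced sets contained in a member of $\mathcal J(x,\tau)$ is at most
$$2^{\,2a-\tau/5-x^2/(8N)+O(\omega)}.$$

Put $\eta=dN2^{-\ell_0/2}$. Both $\eta/\omega$ and $\eta^2/(N\omega)$ tend to infinity. So the $O(N^2)$ pairs $(x,\tau)$ with $\max\{|x|,\tau\}>\eta$ contribute at most $2^{2a-\omega}$ sets in total.

Every other balanced independent set lies in an independent set $J$ with $|x(J)|\le\eta$ and $|J|\ge2a-2\eta$, because $\alpha$ is $1$-Lipschitz. Lemma 8 then gives a ground state $M$ with $|J\setminus M|=O(d^3\eta)\le s_0$. ∎

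## 5. Containers relative to a ground state

From now on $M=M_0$. For $D$ disjoint from $M$, write $\Gamma_M(D)=\Gamma(D)\cap M$ and $g(D)=|\Gamma_M(D)|$.

Two vertices outside $M$ are *linked* if they have a common neighbour in $M$. A *polymer* is a nonempty set of at most $s_0$ vertices outside $M$ that is connected under linking. The *closure* of a polymer $D$ is
$$[D]=\{u\notin M:\Gamma_M(u)\subseteq\Gamma_M(D)\}.$$
It is connected under linking, so it lies in one parity class. Let $\mathcal D(v,g,t)$ be the family of polymers $D\ni v$ with $g(D)=g$ and $|[D]|=g-t$.

Suppose this family is nonempty, and put $L=\log(N/g)$. Since $m\le g\le ds_0$, we have $\ell_0/4\le L\le d$. Also $|[D]|\le g$, since otherwise a subset of $[D]$ of size $g+1$ would violate Lemma 7(a). Applying Lemma 7(a) to $[D]$ gives
$$(g-t)/g\le(\mathrm eg/b)^{1/m}\le2^{-L/d}.$$
Hence
$$t\ge\frac{gL}{2d}=\Omega(gd^{-0.7}).\tag{9}$$

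**Lemma 12.** *Let $S\subseteq\mathcal O\setminus M$ and $F\subseteq M$. Then*
$$|S|\le\bigl(1+O(d^{-1/2})\bigr)|F|+\frac3d\sum_{u\in S}\deg(u,M\setminus F).$$

*Proof.* Let $\theta_i=\min\{1,\max\{0,2-i/\sqrt d\}\}$. Consider an odd vertex at level $m-i$, where $i\ge0$. Give weight $(1+\theta_i)/(2m)$ to each of its $m-i$ edges to the level below. Give weight $(1-\theta_i)/(2m)$ to each of its $m+i$ edges to the level above. All other edges have weight $0$.

Since $\theta_0=\theta_1=1$, every edge of positive weight ends in $M$. The total weight at the odd vertex is $1-i\theta_i/m=1-O(d^{-1/2})$. The total weight at an even vertex of level $m-i$, where $i\ge1$, is
$$\frac{(m+i)(1+\theta_{i-1})+(m-i)(1-\theta_{i+1})}{2m}=1+O(d^{-1/2}).$$
Every edge has weight at most $1/m$. Summing the weights of the edges that meet $S$ proves the lemma. ∎

**Lemma 13.** $|\mathcal D(v,g,t)|\le2^{g-t/5}$.

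*Proof.* By symmetry assume that $v$ is odd. Put $\varphi=d^{0.3}$ and $t'=t+g/\sqrt d$. For $D\in\mathcal D(v,g,t)$ write $A=[D]$ and $G=\Gamma_M(D)$.

**Constructing a container.** Start with $F=T_1=\emptyset$. Choose $u\in A$ maximising $\Delta=\deg(u,M\setminus F)$. If $\Delta<\varphi$, stop. Otherwise add $u$ to $T_1$, add $\Gamma_M(u)$ to $F$, and repeat.

The value $\Delta$ never increases. At every step, Lemma 12 applied to $(A,F)$ gives $|G\setminus F|=O(t'+\Delta g/d)$. So there are $O(t'/\lambda+g/d)$ steps with $\lambda\le\Delta<2\lambda$. Summing over $\lambda=\varphi,2\varphi,4\varphi,\dots$ up to $d$ gives
$$|T_1|=O(t'/\varphi+g\log d/d).$$

Let $S_1=\{u\in\mathcal O\setminus M:\deg(u,M\setminus F)<\varphi\}$, which contains $A$. Lemma 12 gives $|S_1|\le(1+O(d^{-1/2}))g$, so $|S_1\setminus A|=O(t')$.

Now start with $S=S_1$ and $T_2=\emptyset$. While some $w\in M\setminus G$ has at least $\varphi$ neighbours in $S$, add $w$ to $T_2$ and delete these neighbours from $S$. No vertex of $A$ is deleted, so $|T_2|=O(t'/\varphi)$. Finally, add to $F$ every vertex of $M$ that has at least $\varphi$ neighbours in $S$.

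The resulting pair $(S,F)$ is determined by $(T_1,T_2)$. It satisfies $A\subseteq S$ and $F\subseteq G$. The set
$$X=S\cup(M\setminus F)$$
induces a graph of maximum degree less than $\varphi$.

**Counting containers.** Each vertex of $S_1$ has at least $m>\varphi$ neighbours in $M$, so it is within distance $2$ of $T_1$. Each vertex of $T_2$ is therefore within distance $3$ of $T_1$. Since $A$ is connected under linking, $\{v\}\cup T_1\cup T_2$ is connected in the graph that joins vertices at distance at most $6$. The sets $T_1$ and $T_2$ have opposite parities. By (F3) and (9), the logarithm of the number of pairs $(T_1,T_2)$ is
$$O\bigl((t'/\varphi+g\log d/d)\log d\bigr)=O\bigl((td^{-0.3}+gd^{-0.8})\log d\bigr)=o(t).$$

**The size of a container.** Put $\nu=\nu(X)$. We claim that
$$|X|-2a=|S|-|F|\le\nu/15+o(t).\tag{10}$$

If $L>d^{0.6}$, Lemma 12 gives $|S|-|F|\le O(g/\sqrt d)$, and this bound is $o(t)$ by (9).

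If $L\le d^{0.6}$, apply (5) with degree bound $\varphi$ and $\ell=\lceil2d^{0.6}\rceil$. Its error term is $O(dg2^{-d^{0.6}})=o(t)$. Also $|x(X)|\le|S|+|F|\le3g\le b/\mathrm e$, so $\alpha(x(X))\le2a$ by Lemma 7(b). This proves (10).

**Counting polymers in a container.** Let $Z$ be the number of $D\in\mathcal D(v,g,t)$ that produce a given pair $(S,F)$. Each such $D$ gives $2^{2a-g}$ independent subsets $D\cup Y$ of $X$, where $Y\subseteq M\setminus G$. These sets are all distinct, so (F2) and (10) give
$$\log Z\le g-2a+|X|-0.4\nu\le g-\nu/3+o(t).$$
On the other hand, $[D]\cup(M\setminus G)$ is a maximal independent set of $Q_d[X]$. So there are at most $2^\nu$ possible closures, and
$$\log Z\le\nu+g-t.$$
Combining these bounds with weights $3/4$ and $1/4$ gives $\log Z\le g-t/4+o(t)$. Summing over the $2^{o(t)}$ containers proves the lemma. ∎

**Lemma 14.** *For every $v\notin M$,*
$$\sum_{\text{polymers }D\ni v}2^{-g(D)}\,2^{0.4d\min\{|D|,3\}}\,\mathrm e^{2|D|/d}\le2^{-\Omega(d)}.$$

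*Proof.* By (F3), at most $(\mathrm ed^2)^s$ polymers of size $s$ contain $v$. We consider three ranges of $s$.

* If $s\le12$, then $g(D)\ge sm-s^2$, since two vertices have at most two common neighbours. These polymers contribute at most $2^{-0.1d+O(\log d)}$.
* If $12<s\le d^2$, then $g(D)\ge sm/4$ by Lemma 7(a), and $1.2d\le0.1ds$. The polymers of size $s$ contribute at most $2^{-s(d/40-O(\log d))}$.
* If $s>d^2$, then $g(D)\ge s>d^2$. By Lemma 13 and (9), these polymers contribute at most
$$\sum_{g>d^2}g\,2^{-\Omega(gd^{-0.7})+1.2d+3g/d}\le2^{-\Omega(d^{1.3})}.\qquad∎$$

## 6. Proof of Theorem 1

Call polymers $D$ and $D'$ *compatible* if $\Gamma_M(D)\cap\Gamma_M(D')=\emptyset$ and no edge joins $D$ to $D'$. Families of pairwise compatible polymers correspond bijectively to independent sets $U\subseteq V(Q_d)\setminus M$ whose linked components have size at most $s_0$. Call these sets $U$ *admissible*, and put
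$$w(D)=2^{-g(D)},\qquad\Xi=\sum_{U\text{ admissible}}2^{-g(U)}.$$

### 6.1. The cluster expansion

A *cluster* is an ordered tuple $\mathcal C=(D_1,\dots,D_k)$ of polymers whose incompatibility graph $H$ is connected. Its size is $\|\mathcal C\|=\sum_i|D_i|$, and its weight is
$$w(\mathcal C)=\frac1{k!}\sum_{H'}(-1)^{|E(H')|}\prod_iw(D_i),$$
where $H'$ runs over the connected spanning subgraphs of $H$. For any other function $f$ on polymers, write $f(\mathcal C)=\sum_if(D_i)$.

We use the Kotecký–Preiss theorem [KoP], in the form stated in [JP]. Suppose that $f_1,f_2\ge0$ and that every polymer $D$ satisfies
$$\sum_{D'\text{ incompatible with }D}|w(D')|\,\mathrm e^{f_1(D')+f_2(D')}\le f_1(D).$$
Then $\ln\Xi=\sum_{\mathcal C}w(\mathcal C)$, with absolute convergence. Moreover, for each $D$, the sum of $|w(\mathcal C)|\mathrm e^{f_2(\mathcal C)}$ over clusters containing a polymer incompatible with $D$ is at most $f_1(D)$.

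Take
$$f_1(D)=|D|/d,\qquad f_2(D)=|D|/d+(0.4\ln2)\,d\min\{|D|,3\}.$$
A polymer incompatible with $D$ contains one of the at most $d^2|D|$ vertices within distance $2$ of $D$. So Lemma 14 verifies the hypothesis. Summing the conclusion over all one-vertex polymers gives
$$\sum_{\mathcal C}|w(\mathcal C)|\,2^{0.4d\min\{\|\mathcal C\|,3\}}\,\mathrm e^{\|\mathcal C\|/d}\le2^d.\tag{11}$$
In particular, clusters of size at least $3$ contribute $O(2^{-0.2d})$ to $\ln\Xi$.

### 6.2. Clusters of sizes one and two

The *depth* of $(p,z)$ is $\bigl||p|-m\bigr|$. Write $w_u=2^{-\deg(u,M)}$. The vertices outside $M$ are as follows.

| Depth | Number of vertices | Neighbours in $M$ | $w_u$ |
|---|---|---|---|
| $0$ | $2rb$ | $m$ | $2^{-m}$ |
| $1$ | $2rbm/(m+1)$ | $m-1+r$ | $2^{-m}/r$ |
| $\ge2$ | $N/2+O(b)$ | $d$ | $1/N$ |

So the clusters of size one contribute
$$\Bigl(r+\frac m{m+1}\Bigr)\frac b{2^{m-1}}+\frac12+O(d^{-1/2}).\tag{12}$$

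Let $c(u,v)$ be the number of common neighbours of $u$ and $v$ in $M$. The clusters of size two contribute
$$-\frac12\sum_uw_u^2+\sum_{\{u,v\}\text{ linked}}(2^{c(u,v)}-1)w_uw_v-\sum_{\{u,v\}\text{ adjacent}}w_uw_v,$$
where all vertices lie outside $M$.

Terms involving a vertex of depth at least $2$ total $O(d^22^{-m})$. Among the other terms, the squares and the pairs with the same $p$ total $O(b4^{-m})=O(d^{-1/2})$. The remaining pairs are listed below. Each linked pair in the table has $c(u,v)=1$.

| Pair | Number of pairs | $w_uw_v$ |
|---|---|---|
| linked, depths $0,0$ | $rbm^2$ | $4^{-m}$ |
| linked, depths $0,1$ | $2r^2bm$ | $4^{-m}/r$ |
| linked, depths $1,1$ | $rbm(m-1)$ | $4^{-m}/r^2$ |
| adjacent, depths $0,1$ | $2rbm$ | $4^{-m}/r$ |

In the first and third rows, $z$ is fixed and one element of $p$ is exchanged for another. In the second row, $p$ and $z$ each change in one coordinate. In the fourth row, only one coordinate of $p$ changes.

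Hence the clusters of size two contribute
$$\Bigl(rm^2+2rm+\frac{m(m-1)}r-2m\Bigr)\frac b{4^m}+O(d^{-1/2}).\tag{13}$$
The bracket equals $2m^2-m$ for $r=1$, and $(5m^2+3m)/2$ for $r=2$. Together, (11)–(13) give
$$\ln\Xi=\Lambda_d+O(d^{-1/2}).\tag{14}$$

### 6.3. Imposing balance

Let $\mathcal B_M$ be the family of balanced independent sets $I$ with $|I\setminus M|\le s_0$. Choose an admissible set $U$ at random, with probability $2^{-g(U)}/\Xi$. Let $\beta(U)$ be the fraction of subsets $Y\subseteq M\setminus\Gamma_M(U)$ for which $U\cup Y$ is balanced. Then
$$|\mathcal B_M|=2^{2a}\,\Xi\;\mathbb E\bigl[\beta(U)\mathbf 1_{|U|\le s_0}\bigr].\tag{15}$$
Define
$$W(U)=\Bigl(\tfrac12g(U\cap\mathcal O)+|U\cap\mathcal O|\Bigr)-\Bigl(\tfrac12g(U\cap\mathcal E)+|U\cap\mathcal E|\Bigr).$$
With $n=2a-g(U)$, Vandermonde's identity gives
$$\beta(U)=2^{-n}\binom n{n/2+W(U)}.\tag{16}$$

Each of $|U|$, $g(U)$ and $W(U)$ has the form $f(U)=\sum_Df(D)$, summed over the polymers of $U$, with $|f(D)|\le d|D|$. Replace $w(D)$ by $w(D)\mathrm e^{\theta f(D)}$, where $|\theta|<d^{-2}$. The Kotecký–Preiss condition still holds, now with $f_2=0$. By (11) we may differentiate the expansion term by term at $\theta=0$. This gives
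$$\mathbb Ef(U)=\sum_{\mathcal C}w(\mathcal C)f(\mathcal C),\qquad\operatorname{Var}f(U)=\sum_{\mathcal C}w(\mathcal C)f(\mathcal C)^2 .$$
By (11), both quantities are $O(d^42^{0.6d})$. The symmetry $\iota$ gives $\mathbb EW(U)=0$, and (11)–(13) give $\mathbb E|U|=\Lambda_d+O(d^{3/2})$.

By Chebyshev's inequality, with probability $1-2^{-\Omega(d)}$ we have
$$g(U)\le2^{0.7d},\qquad|W(U)|\le2^{0.4d},\qquad\bigl||U|-\Lambda_d\bigr|\le2^{0.4d}.\tag{17}$$
Put $\beta_0=4^{-a}\binom{2a}a=\Theta(2^{-d/2})$. We split the expectation in (15) into three parts.

* If (17) holds, then $|U|\le s_0$, and (16) with Stirling's formula gives $\beta(U)=(1\pm2^{-\Omega(d)})\beta_0$.
* If (17) fails but $g(U)\le a$, then $\beta(U)=O(\beta_0)$. This part contributes at most $2^{-\Omega(d)}\beta_0$.
* By Chebyshev's inequality, $\mathbb P(g(U)>a)=O(d^42^{-1.4d})$. So the remaining part also contributes at most $2^{-\Omega(d)}\beta_0$.

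Therefore
$$|\mathcal B_M|=(1\pm2^{-\Omega(d)})\binom{2a}a\,\Xi,\tag{18}$$
and $I\setminus M$ satisfies (17) for all but a $2^{-\Omega(d)}$ fraction of $I\in\mathcal B_M$.

### 6.4. Summing over ground states

By symmetry, (18) holds for each of the $\kappa_d$ ground states. If $M\ne M'$, then $|M\cap M'|\le2a-b/2$ by Lemma 6. A member of $\mathcal B_M\cap\mathcal B_{M'}$ has at most $2s_0$ vertices outside $M\cap M'$, so
$$|\mathcal B_M\cap\mathcal B_{M'}|\le2^{2a-b/2}\binom N{\le2s_0}\le2^{2a-b/3}.$$
By Proposition 9, at most $2^{2a-\omega}$ balanced independent sets lie in no $\mathcal B_M$. Both $\kappa_d^22^{2a-b/3}$ and $2^{2a-\omega}$ are at most $2^{-\Omega(d)}\binom{2a}a$, and $\Xi\ge1$. Hence
$$\operatorname{bis}(Q_d)=(1\pm2^{-\Omega(d)})\,\kappa_d\binom{2a}a\,\Xi .$$
With (14), this is the formula in Theorem 1.

The same estimates show that all but a $2^{-\Omega(d)}$ fraction of balanced independent sets $I$ lie in exactly one $\mathcal B_M$ and satisfy $\bigl||I\setminus M|-\Lambda_d\bigr|\le2^{0.4d}$. This proves the structural statement. ∎
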